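\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\title{A steeper dilate rollercoaster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a finite set $A\subseteq\Z$ and a multiset $\Lambda=\{\lambda_1,\ldots,\lambda_s\}$ of non-zero integers, write $\Lambda\cdot A=\lambda_1\cdot A+\cdots+\lambda_s\cdot A$. Building on work of Ruzsa and Kravitz, Pebody~\cite{Pebody} showed that one can arrange $|\Lambda_1\cdot A|>\cdots>|\Lambda_k\cdot A|$ exactly when no multiset in the list dominates an earlier one. His construction, like its predecessors, gives bounds of tower type.

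We show that if each multiset has at most $m$ elements, all of absolute value at most $W$, then some $A\subseteq[0,2^R]$ satisfies
\[|\Lambda_{i+1}\cdot A|\le|\Lambda_i\cdot A|^{1-1/R}\quad(1\le i<k),\qquad R=(m\log W)^{O(km)}.\]
We also give lists for which $R\ge 2^{km/9}$ is necessary. For example, there are sets with $|hA|\le|A-A|^{1-h^{-O(h)}}$. Here the previous saving in the exponent was the reciprocal of a tower, and no saving can exceed $2^{-h}$.

The same construction extends the ordering theorem to complex coefficients, which solves the problem in Section 1.4.2 of Kravitz's paper~\cite{Kravitz}. As a consequence, the cardinality of $A$ can be bounded in terms of $k$ and $m$ alone.
\end{abstract}

\section{Introduction}\label{s:introduction}
We write $[n]=\{1,\ldots,n\}$ and $\Z_n=\Z/n\Z$. The $h$-fold sumset of $A$ is $hA$, and its dilate by $\lambda$ is $\lambda\cdot A=\{\lambda a:a\in A\}$. A multiset $\Lambda=\{\lambda_1,\ldots,\lambda_s\}$ of non-zero numbers determines the \emph{dilate sum}
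\[\Lambda\cdot A=\{\lambda_1a_1+\cdots+\lambda_sa_s:a_1,\ldots,a_s\in A\},\]
with $\emptyset\cdot A=\{0\}$. An \emph{$(m,W)$-multiset} is a multiset of at most $m$ non-zero integers, each of absolute value at most $W$. Throughout, $m\ge2$ and $W\ge3$ are integers and $C$ is a sufficiently large absolute constant.

We use the notion of domination introduced by Kravitz~\cite{Kravitz}. For $r\ne0$, a multiset $\Phi$ \emph{$r$-dominates} $\Lambda$ if it has disjoint submultisets with sums $r\lambda_1,\ldots,r\lambda_s$. It \emph{dominates} $\Lambda$ if this holds for some $r\neq0$. In that case $\Phi\cdot A$ contains a translate of $r\cdot(\Lambda\cdot A)$, so $|\Phi\cdot A|\ge|\Lambda\cdot A|$. Call a list $\Lambda_1,\ldots,\Lambda_k$ \emph{feasible} if $\Lambda_j$ does not dominate $\Lambda_i$ whenever $i<j$. The following theorem is due to Kravitz for $k=2$ and to Pebody in general.

\begin{theorem}[Theorem 1.2 of~\cite{Pebody}]\label{t:pebody}
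For every feasible list $\Lambda_1,\ldots,\Lambda_k$ of multisets of non-zero integers, some finite $A\subseteq\Z$ satisfies $|\Lambda_1\cdot A|>\cdots>|\Lambda_k\cdot A|$.
\end{theorem}

The method goes back to Haight~\cite{Haight} and Ruzsa~\cite{Ruzsa}, who compared $A-A$ with $hA$. It builds a set in a cyclic group in $m$ rounds, and every round exponentiates the modulus. Cartesian powers turn strict inequalities into polynomial ones, as Kravitz observes, but the saving in the exponent is then the reciprocal of a tower. In particular, for
\[\alpha_h:=\inf\left\{\frac{\log|hA|}{\log|A-A|}:A\subseteq\Z,\ 2\le|A|<\infty\right\},\]
Ruzsa proves $1-2^{-h}\le\alpha_h<1$ and remarks that his upper bound has the form $1-1/\mathrm{tower}$. We know of no later improvement. Kravitz~\cite[Section 1.4.1]{Kravitz} asks for estimates of such exponents more generally.

Our main theorem replaces the tower by a single exponential.

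\begin{theorem}\label{t:main}
Let $\Lambda_1,\ldots,\Lambda_k$ be a feasible list of $(m,W)$-multisets, and put $R=(m\log W)^{Ckm}$. For every positive integer $K$ there is a non-empty set of integers $A\subseteq[0,2^{KR}]$ such that, for all $1\le i<k$,
\[|\Lambda_{i+1}\cdot A|\le2^{-K}|\Lambda_i\cdot A|\le|\Lambda_i\cdot A|^{1-1/R}.\]
\end{theorem}

Exponential dependence on the product $km$ cannot be avoided.

\begin{theorem}\label{t:limit}
Let $k\ge2$ and $m\ge3$, and put $R_0=2^{\lfloor k/2\rfloor(m-2)+2}\ge2^{km/9}$. There is a feasible list $\Lambda_1,\ldots,\Lambda_k$ of $(m,km)$-multisets such that every finite $A\subseteq\Z$ with $|\Lambda_1\cdot A|>\cdots>|\Lambda_k\cdot A|$ satisfies
\[|\Lambda_2\cdot A|\ge|\Lambda_1\cdot A|^{1-1/R_0}.\]
If also $|\Lambda_2\cdot A|\le\frac12|\Lambda_1\cdot A|$, then $|A|\ge2^{R_0/2}$.
\end{theorem}

Thus, for $W=km$, Theorem~\ref{t:main} gives the best possible value of $\log R$ up to a factor $O(\log(m\log W))$, both for the exponent and for the size of $A$. For Ruzsa's exponent we obtain
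\[h^{-(3+o(1))h}\le1-\alpha_h\le2^{-h},\]
so that $\log(1/(1-\alpha_h))=h^{1+o(1)}$. We have not been able to decide whether the remaining logarithmic factor is needed. In particular, it remains open whether $1-\alpha_h\ge2^{-O(h)}$.

The version for several sets, Theorem 1.3 of~\cite{Pebody}, improves in the same way.

\begin{theorem}\label{t:multiple}
Let $\Lambda_{i,j}$, for $i\in[k]$ and $j\in[\ell]$, be $(m,W)$-multisets. Suppose there are no $i<i'$ and $r\ne0$ such that $\Lambda_{i',j}$ $r$-dominates $\Lambda_{i,j}$ for every $j$. Put $R=(\ell m\log W)^{Ck\ell m}$. For every positive integer $K$ there are non-empty sets of integers $A_1,\ldots,A_\ell\subseteq[0,2^{KR}]$ for which the numbers $n_i=|\Lambda_{i,1}\cdot A_1+\cdots+\Lambda_{i,\ell}\cdot A_\ell|$ satisfy
\[n_{i+1}\le2^{-K}n_i\le n_i^{1-1/R}\quad(1\le i<k).\]
\end{theorem}

Kravitz~\cite[Section 1.4.2]{Kravitz} also asks for the characterisation of dilate inequalities with complex coefficients. Allowing $r\in\C\setminus\{0\}$ in the definition of domination, we answer this for any number of multisets.

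\begin{theorem}\label{t:complex}
Let $\Lambda_1,\ldots,\Lambda_k$ be finite multisets of non-zero complex numbers, and let $F$ be the field their elements generate. If the list is feasible, then some finite $A\subseteq F$ satisfies $|\Lambda_1\cdot A|>\cdots>|\Lambda_k\cdot A|$. Otherwise no finite $A\subseteq\C$ does.
\end{theorem}

This has a consequence for the integers.

\begin{corollary}\label{c:uniform}
If every $\Lambda_i$ has at most $m$ elements, then the set $A$ in Theorems~\ref{t:pebody} and~\ref{t:complex} can be chosen with $|A|$ bounded in terms of $k$ and $m$ alone.
\end{corollary}

By taking Cartesian powers, one therefore gets polynomial gaps with an exponent independent of the coefficients. The corollary is proved by compactness, and we give no explicit bound for it.

Our results on the integers rest on the following quantitative form of Lemma 1.4 of~\cite{Pebody}.

\begin{lemma}\label{l:mainstep}
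Let $\Lambda_1,\ldots,\Lambda_k$ and $\Phi$ be $(m,W)$-multisets such that $\Phi$ dominates no $\Lambda_i$. Suppose every $\Lambda_i$ has at most $s$ elements, where $1\le s\le m$. Then there are an integer $Q\ge2$ and a set $B\subseteq\{0,\ldots,Q-1\}$ such that:
\begin{itemize}
\item $\log_2Q\le\bigl(O(sm^3\log(mW))\bigr)^{m+1}$, and every prime factor of $Q$ exceeds $W$;
\item each $\Lambda_i\cdot B$ meets every residue class modulo $Q$;
\item $|\Phi\cdot B|\le Q/2$.
\end{itemize}
\end{lemma}

It also sharpens Theorem 1.5 of~\cite{Pebody}, which generalises a result of Nathanson~\cite{Nathanson}. We obtain an explicit power saving, and we obtain it for every large modulus for which the covering is possible at all.

\begin{theorem}\label{t:cyclic}
Let $\Lambda_1,\ldots,\Lambda_k$ and $\Phi_1,\ldots,\Phi_\ell$ be $(m,W)$-multisets such that no $\Phi_j$ dominates any $\Lambda_i$. Put $\delta=\ell^{-1}(m\log W)^{-Cm}$. For every sufficiently large $q$ that is coprime to each $\gcd(\Lambda_i)$, there is $A\subseteq\Z_q$ with
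\[\Lambda_i\cdot A=\Z_q\quad(i\in[k]),\qquad|\Phi_j\cdot A|\le q^{1-\delta}\quad(j\in[\ell]).\]
\end{theorem}

Section~\ref{s:key} contains the construction. In Section~\ref{s:integers} we use it to prove Lemma~\ref{l:mainstep} and Theorems~\ref{t:main} and~\ref{t:cyclic}. Section~\ref{s:multiple} treats several sets and Section~\ref{s:complex} treats complex coefficients. The examples in Section~\ref{s:examples} include the proof of Theorem~\ref{t:limit} and the bound for $\alpha_h$.

\section{Key construction}\label{s:key}
As in~\cite{Ruzsa,Kravitz,Pebody}, we work in a product of finite rings and force every element of $\Phi\cdot A$ to have a zero coordinate. Those papers introduce a new coordinate for every $m$-tuple of values of all the earlier coordinates, and this is the source of the tower. Our observation is that a coordinate only has to tell the summands apart, and that $m-1$ binary digits, chosen adaptively, suffice for this. We therefore index the coordinates by decision trees.

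In this section $\Lambda_i=\{\lambda_{i,1},\ldots,\lambda_{i,k_i}\}$, for $i\in[k]$, and $\Phi=\{\phi_1,\ldots,\phi_f\}$ are multisets of non-zero elements of a subring $\cO$ of $\C$, with $k_i\le s$ and $f\le m$. We assume that $\Phi$ dominates no $\Lambda_i$. In particular, no $\Lambda_i$ is empty.

A \emph{critical number} is either an element of some $\Lambda_i$, or a non-zero number $\lambda\mu'-\lambda'\mu$ in which $\lambda,\lambda'$ belong to some $\Lambda_i$ and $\mu,\mu'$ are sums of submultisets of $\Phi$. There are finitely many critical numbers. A finite quotient ring $S$ of $\cO$ is \emph{good} if all of them are invertible in $S$.

The first lemma is the building block of Kravitz~\cite[Section 3]{Kravitz}; see also~\cite[Lemma 2.1]{Pebody}. We include the proof in order to keep track of the denominators.

\begin{lemma}\label{l:block}
Let $S$ be good, let $i\in[k]$ and $P\subseteq[f]$, and let $c:P\to[s]$. There are $u_1,\ldots,u_s\in S$ with
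\[\sum_{j=1}^{k_i}\lambda_{i,j}u_j=1,\qquad\sum_{h\in P}\phi_hu_{c(h)}=0.\]
\end{lemma}

\begin{proof}
Put $\mu_j=\sum_{h\in c^{-1}(j)}\phi_h\in\cO$, so that the second equation reads $\sum_j\mu_ju_j=0$. If $\mu_1=0$, take $u_1=\lambda_{i,1}^{-1}$ and all other $u_j$ equal to zero.

If $\mu_1\ne0$, then $D=\lambda_{i,1}\mu_j-\lambda_{i,j}\mu_1$ is non-zero for some $2\le j\le k_i$. Otherwise the disjoint sets $c^{-1}(j)$ would show that $\Phi$ $(\mu_1/\lambda_{i,1})$-dominates $\Lambda_i$. Since $D$ is critical, we may take $u_1=\mu_jD^{-1}$, $u_j=-\mu_1D^{-1}$ and all the others equal to zero.
\end{proof}

\begin{lemma}\label{l:tree}
Let $L$ be a positive integer and let $n=(sm^2L)^m$. Let $G$ be a product of $n$ good rings $S$, each satisfying $k|S|\le2^L$. Then there is $A\subseteq G$ such that $\Lambda_i\cdot A=G$ for every $i\in[k]$, and every element of $\Phi\cdot A$ has a zero coordinate.
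\end{lemma}

\begin{proof}
If $\Phi$ is empty, take $A=G$. Suppose from now on that $f\ge1$.

\emph{The coordinates.} A \emph{node} is a sequence $t=(c;\sigma_1,\ldots,\sigma_r)$ of the following kind. We have $c:[f]\to[s]$ and $0\le r<f$, and $\sigma_e=(P_e^0,P_e^1,b_e)$ with $b_e\in[L]$. The sets $P_e^0,P_e^1$ are disjoint and non-empty, and they describe successive partitions $\cP_0,\ldots,\cP_r$ of $[f]$. Namely, $\cP_0=\{[f]\}$, the union $P_e^0\cup P_e^1$ is a part of $\cP_{e-1}$, and $\cP_e$ is obtained by replacing that part with $P_e^0$ and $P_e^1$. Write $\cP(t)=\cP_r$. If $r\ge1$, the \emph{parent} of $t$ is obtained by deleting $\sigma_r$.

Each sequence $\cP_0,\ldots,\cP_r$ can be continued until all parts are singletons. Reading a complete sequence backwards as a series of merges, we see that there are $\prod_{j=2}^f\binom j2=f!(f-1)!/2^{f-1}$ complete sequences. There are $s^f$ choices for $c$ and $f$ choices for $r$. Given the partitions, there are at most $(2L)^{f-1}$ choices for the $\sigma_e$. Hence the number of nodes is at most
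\[s^f(f!)^2L^{f-1}\le n.\]
Assign a different factor $S_t$ of $G$ to each node $t$. On any unused factor $S$ we can take the whole ring, since $\Lambda_i\cdot S=S$. So we may assume that $G=\prod_tS_t$. For every node fix an injection
\[\beta_t:[k]\times S_t\to\{0,1\}^L.\]

\emph{The set.} To each pair $z=(i,x)\in[k]\times G$ and each node $t$ we associate a part $\pi_t(z)\in\cP(t)$, by induction on $r$. If $r=0$, then $\pi_t(z)=[f]$. Otherwise, let $t'$ be the parent of $t$ and let $\sigma_r=(P^0,P^1,b)$. Let $\varepsilon$ be the $b$th digit of $\beta_{t'}(i,x_{t'})$, and set
\[\pi_t(z)=\begin{cases}P^\varepsilon&\text{if }\pi_{t'}(z)=P^0\cup P^1,\\ \pi_{t'}(z)&\text{otherwise.}\end{cases}\]

For each node $t=(c;\ldots)$, each $i\in[k]$ and each $P\in\cP(t)$, apply Lemma~\ref{l:block} to $S_t$, $i$, $P$ and $c|_P$. Call the resulting elements $u_j(t,i,P)$. For $z=(i,x)$ and $j\in[k_i]$, define $a_j(z)\in G$ by
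\[a_j(z)_t=u_j\bigl(t,i,\pi_t(z)\bigr)\,x_t,\]
and let $A$ consist of all these elements. The first equation of Lemma~\ref{l:block}, applied in every coordinate, gives $\sum_j\lambda_{i,j}a_j(i,x)=x$. Thus $\Lambda_i\cdot A=G$.

\emph{A zero coordinate.} Any element of $\Phi\cdot A$ can be written as
\[y=\sum_{h=1}^f\phi_h\,a_{c(h)}(z_h),\qquad z_h=(i_h,x^{(h)}),\]
for some $c:[f]\to[s]$. Call a node $t$ \emph{faithful} if its first entry is this $c$ and $h\in\pi_t(z_h)$ for every $h\in[f]$. The node with first entry $c$ and $r=0$ is faithful. Choose a faithful node $t$ with $r$ as large as possible.

We claim that for each $P\in\cP(t)$ the pair $(i_h,x^{(h)}_t)$ is the same for all $h\in P$. If not, then for some $b\in[L]$ the $b$th digit of $\beta_t(i_h,x_t^{(h)})$ takes both values as $h$ ranges over $P$. Let $P^\varepsilon$ be the set of $h\in P$ for which it equals $\varepsilon$. Appending $(P^0,P^1,b)$ to $t$ gives a node $t^+$. For $h\in P^\varepsilon$ we have $\pi_t(z_h)=P$, so $\pi_{t^+}(z_h)=P^\varepsilon$. For $h\notin P$ we have $\pi_t(z_h)\ne P$, so $\pi_{t^+}(z_h)=\pi_t(z_h)$. Thus $t^+$ is faithful, contrary to the choice of $t$.

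Write $(i_P,v_P)$ for the common pair on $P$. The second equation of Lemma~\ref{l:block} now gives
\[y_t=\sum_{P\in\cP(t)}v_P\sum_{h\in P}\phi_h\,u_{c(h)}(t,i_P,P)=0.\qedhere\]
\end{proof}

By a union bound, the set in Lemma~\ref{l:tree} satisfies
\begin{equation}\label{e:density}
|\Phi\cdot A|\le|G|\sum_S\frac1{|S|},
\end{equation}
where the sum is over the $n$ factors of $G$.

\section{From finite cyclic groups to the integers}\label{s:integers}
Put $w=mW$. If $\Lambda$ is an $(m,W)$-multiset and $B\subseteq\{0,\ldots,Q-1\}$, then $\Lambda\cdot B$ lies in a set of $wQ$ consecutive integers. We will also use the standard fact that the $j$th prime lies in $(j,j^2]$ for $j\ge2$. It implies that $(X,4X^2]$ contains at least $X$ primes for every positive integer $X$.

\begin{proof}[Proof of Lemma~\ref{l:mainstep}]
After discarding repeated multisets, we have $k\le(2W+1)^m$. Let $C_1$ be a large integer constant, and put
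\[L=C_1m\lceil\log(mW)\rceil,\qquad n=(sm^2L)^m,\qquad X=2mW^2n.\]
Then
\[\log_2(4kX^2)\le2m\log_2C_1+O(m\log(mW)),\]
with an implied constant independent of $C_1$. So we can fix an absolute $C_1$ for which $4kX^2\le2^L$.

Let $Q$ be a product of $n$ distinct primes from $(X,4X^2]$. Every critical number has absolute value at most $2mW^2$, so $\Z_p$ is good for each of these primes. Apply Lemma~\ref{l:tree} with $\cO=\Z$ and $G=\prod_{p\mid Q}\Z_p\cong\Z_Q$. Let $B\subseteq\{0,\ldots,Q-1\}$ be the set of representatives of the resulting set $A$.

Each $\Lambda_i\cdot B$ meets every class modulo $Q$. A class contains at most $w$ elements of $\Phi\cdot B$, so~\eqref{e:density} gives $|\Phi\cdot B|\le wQn/X\le Q/2$. Finally, $\log_2Q\le nL\le(sm^2L)^{m+1}$.
\end{proof}

Fix an integer
\begin{equation}\label{e:M}
M=(m\log W)^{O(m)}
\end{equation}
which is at least $2$, at least $\log_2w$, and at least the bound for $\log_2Q$ in Lemma~\ref{l:mainstep} with $s=m$.

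We combine copies of this lemma by writing them one after another as digits, as Ruzsa does in~\cite[Section 3]{Ruzsa}. A \emph{digit set} is a pair $(B,Q)$ with $\emptyset\ne B\subseteq\{0,\ldots,Q-1\}$. It is \emph{complete} for $\Lambda$ if $\Lambda\cdot B$ meets every class modulo $Q$. The \emph{concatenation} of $(B,Q)$ and $(B',Q')$ is the digit set $(B+Q\cdot B',QQ')$. This operation is associative.

\begin{lemma}\label{l:digits}
Let $\Lambda$ be an $(m,W)$-multiset, and let $(B,Q)$ be the concatenation of digit sets $(B_1,Q_1),\ldots,(B_u,Q_u)$.
\begin{enumerate}
\item We have $|\Lambda\cdot B|\le\prod_v|\Lambda\cdot B_v|$.
\item If $|\Lambda\cdot B_v|\le Q_v/2$ for $N$ consecutive values of $v$, then $|\Lambda\cdot B|\le w^22^{-N}Q$.
\item If every $(B_v,Q_v)$ is complete for $\Lambda$, then so is $(B,Q)$.
\item If $(B_v,Q_v)$ is complete for $\Lambda$ for all $v\ge v_0$, then $|\Lambda\cdot B|\ge Q_{v_0}\cdots Q_u$.
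\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda\cdot B=\sum_v(Q_1\cdots Q_{v-1})\cdot(\Lambda\cdot B_v)$. This gives 1 at once, and it gives 3 by choosing the summands in increasing order of $v$. For 2, merge the terms before the $N$ given ones into one digit set, and those after them into another. Then apply 1, using the bound $|\Lambda\cdot B'|\le wQ'$ for each of the two merged digit sets $(B',Q')$. For 4, let $B'$ be the concatenation of the terms with $v\ge v_0$. Then $\Lambda\cdot B$ contains a translate of a dilate of $\Lambda\cdot B'$, to which 3 applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume $k\ge2$. For $1\le t<k$, apply Lemma~\ref{l:mainstep} to $\Lambda_1,\ldots,\Lambda_t$ and $\Phi=\Lambda_{t+1}$, obtaining $(B_t,Q_t)$. Put $N_t=K(4M)^t$. Let $(A,q)$ be the concatenation of $N_1$ copies of $(B_1,Q_1)$, then $N_2$ copies of $(B_2,Q_2)$, and so on.

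Write $q_t=\prod_{v<t}Q_v^{N_v}$, so that $q=q_k$. For $1\le t\le k$ we have
\begin{equation}\label{e:growth}
\log_2q_t\le M\sum_{v<t}K(4M)^v\le\tfrac13K(4M)^t.
\end{equation}
Fix $t<k$. The digit set $(B_v,Q_v)$ is complete for $\Lambda_t$ whenever $v\ge t$, so Lemma~\ref{l:digits} gives
\[|\Lambda_t\cdot A|\ge q/q_t,\qquad|\Lambda_{t+1}\cdot A|\le w^22^{-N_t}q.\]
Since $2\log_2w\le2M\le N_t/2$, it follows from~\eqref{e:growth} that
\[\log_2\frac{|\Lambda_t\cdot A|}{|\Lambda_{t+1}\cdot A|}\ge N_t-\frac{N_t}2-\frac{N_t}3\ge K.\]

For large $C$ we have $(4M)^k\le R$, and so~\eqref{e:growth} gives $wq\le2^{KR}$. Hence $A\subseteq[0,2^{KR}]$ and $|\Lambda_t\cdot A|^{1/R}\le2^K$, which is the remaining inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cyclic}]
Implied constants in this proof may depend on the multisets. Let $(B_j,Q_j)$ be given by Lemma~\ref{l:mainstep} with $\Phi=\Phi_j$, and put $N_j=\lceil\log q/(\ell\log Q_j)\rceil$. Let $(B,Q)$ be the concatenation of $N_1$ copies of $(B_1,Q_1)$, then $N_2$ copies of $(B_2,Q_2)$, and so on. Then $q\le Q=O(q)$. By Lemma~\ref{l:digits}, $(B,Q)$ is complete for every $\Lambda_i$, and
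\[|\Phi_j\cdot B|\le w^22^{-N_j}Q=O\bigl(q^{1-1/(\ell M)}\bigr).\]

Let $g_i=\gcd(\Lambda_i)$. This is at most $W$, so it is coprime to $Q$. Choose a finite set $H\subseteq\Z$, independent of $q$, such that each $\Lambda_i\cdot H$ contains every multiple of $g_i$ in $[-2w,2w]$. Put $A'=B+Q\cdot H$.

Given an integer $0\le y<Q$, choose $v\in\Lambda_i\cdot B$ with $v\equiv g_iy\pmod Q$. Since $g_i$ divides $v$, the integer $(g_iy-v)/Q$ is a multiple of $g_i$. Its absolute value is at most $2w$, so $g_iy\in\Lambda_i\cdot A'$.

As $q\le Q$ and $q$ is coprime to $g_i$, the image $A$ of $A'$ in $\Z_q$ satisfies $\Lambda_i\cdot A=\Z_q$. Moreover, for large $q$,
\[|\Phi_j\cdot A|\le|\Phi_j\cdot H|\,|\Phi_j\cdot B|\le q^{1-1/(2\ell M)}\le q^{1-\delta}.\qedhere\]
\end{proof}

\section{Multiple sets}\label{s:multiple}
Here we use Pebody's reduction to a single set. Write $\uplus$ for the union of multisets, and $\Lambda\times\Gamma$ for the multiset of all products $\lambda\gamma$ with $\lambda\in\Lambda$ and $\gamma\in\Gamma$.

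\begin{lemma}[Lemma 4.1 of~\cite{Pebody}]\label{l:pebody}
Let $\Lambda_{i,j}$, for $i\in[k]$ and $j\in[\ell]$, be $(m,W)$-multisets. Put
\[N=2mW+1,\qquad\Gamma_j=\{N^{2\ell j},N^{(2\ell+1)j}\},\qquad\Psi_i=\biguplus_{j=1}^\ell(\Lambda_{i,j}\times\Gamma_j).\]
For real $r\ne0$, the multiset $\Psi_{i'}$ $r$-dominates $\Psi_i$ if and only if $\Lambda_{i',j}$ $r$-dominates $\Lambda_{i,j}$ for every $j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:multiple}]
By Lemma~\ref{l:pebody}, $\Psi_1,\ldots,\Psi_k$ is a feasible list of $(2\ell m,N^{4\ell^2})$-multisets. Theorem~\ref{t:main} applies to it with a parameter
\[R'=(8\ell^3m\log N)^{O(k\ell m)}=(\ell m\log W)^{O(k\ell m)}.\]
Let $A$ be the set it provides, and put $A_j=\Gamma_j\cdot A$. Then $\sum_j\Lambda_{i,j}\cdot A_j=\Psi_i\cdot A$, and $A_j\subseteq[0,N^{4\ell^2}2^{KR'}]$. Both conclusions follow once the constant in $R$ is large enough.
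\end{proof}

\section{Complex coefficients}\label{s:complex}
When some coefficients are transcendental, lifting from a finite quotient ring no longer costs only a constant factor. We lift to a box of polynomials, of the kind used by Konyagin and {\L}aba~\cite{KonyaginLaba}, so that the cost comes from the boundary of the box. Lemma~\ref{l:tree} needs so few coordinates that its gain outweighs this cost.

\begin{proof}[Proof of Theorem~\ref{t:complex}]
We have already seen that feasibility is necessary. Suppose the list is feasible, that $k\ge2$, and that each multiset has at most $m$ elements. Implied constants in this proof may depend on the multisets.

\emph{The ring.} Write $F=\Q(x_1,\ldots,x_d)(\theta)$, where $x_1,\ldots,x_d$ are algebraically independent (possibly $d=0$) and $\theta$ has degree $g$ over $\Q(x_1,\ldots,x_d)$. After rescaling $\theta$, its monic minimal polynomial has coefficients in $\Z[\mathbf x]=\Z[x_1,\ldots,x_d]$. Then $\cO=\Z[\mathbf x][\theta]$ is a free $\Z[\mathbf x]$-module with basis $1,\theta,\ldots,\theta^{g-1}$. Multiplying all the coefficients by a common non-zero number affects neither feasibility nor the sizes of dilate sums. So we may assume that they lie in $\cO$.

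For each $1\le t<k$, consider the critical numbers of $\Lambda_1,\ldots,\Lambda_t$ and $\Phi=\Lambda_{t+1}$. Let $\Delta$ be the product of all these numbers, and let $\nu\in\Z[\mathbf x]\setminus\{0\}$ be the determinant of multiplication by $\Delta$ on $\cO$. By the Cayley--Hamilton theorem, $\Delta$ divides $\nu$ in $\cO$.

Let $U$ be a large integer, and let $q$ be a product of $U$ distinct primes from $(U,4U^2]$. For each prime $p\mid q$ and each $\mathbf y\in[U]^d$, put
\[S_{p,\mathbf y}=\cO/(p,x_1-y_1,\ldots,x_d-y_d).\]
This ring has $p^g$ elements. Let $G$ be the product of these $U^{d+1}$ rings. The factor $S_{p,\mathbf y}$ is good, for every $t$, unless $p\mid\nu(\mathbf y)$. For large $U$ the polynomial $\nu$ is non-zero modulo each $p$. By the Schwartz--Zippel lemma, there are therefore only $O(U^d)$ exceptional factors.

\emph{Lifting.} Let $B\subseteq\cO$ consist of the linear combinations of the monomials
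\[\theta^ex_1^{e_1}\cdots x_d^{e_d}\qquad(0\le e<g,\ 0\le e_1,\ldots,e_d<U)\]
with coefficients in $\{0,\ldots,q-1\}$. Every $p$ exceeds $U$. So polynomial interpolation and the Chinese Remainder Theorem show that the natural map $\cO\to G$ is a bijection on $B$, and hence on every translate of $B$.

Elements of $\Lambda_i\cdot B$ have degree at most $U+O(1)$ in each $x_j$, and coefficients of size $O(q)$. They involve the $gU^d$ monomials above and $O(U^{d-1})$ further ones, with no further ones if $d=0$. Since $\log q=O(U\log U)$, the set $\Lambda_i\cdot B$ is covered by
\[O(1)^{gU^d}\,O(q)^{O(U^{d-1})}=\exp\bigl(O(U^d\log U)\bigr)\]
translates of $B$. Thus, if $\bar A\subseteq G$ and $A$ is its preimage in $B$, then
\begin{equation}\label{e:lift}
|\Lambda_i\cdot\bar A|\le|\Lambda_i\cdot A|\le\exp\bigl(O(U^d\log U)\bigr)\,|\Lambda_i\cdot\bar A|.
\end{equation}

\emph{The set.} Take $L=\lceil\log_2(k(4U^2)^g)\rceil$ and $n=(m^3L)^m=(\log U)^{O(1)}$. For each $1\le t<k$, reserve $N_t=\lceil U^{d+t/k}\rceil$ batches of $n$ non-exceptional factors, and say that these batches have type $t$. Only $o(U^{d+1})$ factors are required, so all the batches can be chosen disjoint.

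On each batch of type $t$, take the set given by Lemma~\ref{l:tree} for $\Lambda_1,\ldots,\Lambda_t$ and $\Phi=\Lambda_{t+1}$. On every remaining factor take the whole ring. Let $\bar A\subseteq G$ be the product of these sets.

Fix $t<k$. By~\eqref{e:density}, the dilate sum for $\Lambda_{t+1}$ has density at most $n/U\le1/2$ on each batch of type $t$. Hence
\[|\Lambda_{t+1}\cdot\bar A|\le2^{-N_t}|G|.\]
The dilate sum for $\Lambda_t$ is the whole ring on each batch of type at least $t$, and on each unreserved non-exceptional factor. The other factors number at most $U^{d+(t-1)/k}(\log U)^{O(1)}$, and each has $U^{O(1)}$ elements. Hence
\[|\Lambda_t\cdot\bar A|\ge|G|\exp\bigl(-U^{d+(t-1)/k}(\log U)^{O(1)}\bigr).\]
Since $N_t\ge U^{d+t/k}$, these two bounds and~\eqref{e:lift} show that $|\Lambda_t\cdot A|/|\Lambda_{t+1}\cdot A|\to\infty$ as $U\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:uniform}]
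Let $E$ be $\Q$ or $\C$. Suppose there is a sequence of feasible lists over $E$, each consisting of $k$ multisets with at most $m$ elements, for which the least size of a suitable set $A\subseteq E$ tends to infinity. Passing to a subsequence, we may assume that each $|\Lambda_i|$ is constant. The sequence then defines a single list over a non-principal ultrapower $E^*$ of $E$.

A domination scalar can always be taken in the field generated by the coefficients. So feasibility does not depend on the ambient field, and it is a first-order condition on the coefficients. By {\L}o\'s's theorem the list over $E^*$ is feasible. Its coefficients generate a finitely generated field of characteristic zero, which embeds in $\C$. Theorem~\ref{t:complex} provides a suitable set in this field, with $N$ elements, say.

The existence of a suitable set with $N$ elements is also a first-order condition. It therefore holds for infinitely many lists in the sequence, which is a contradiction. When $E=\Q$, clearing denominators gives a set of integers of the same size.
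\end{proof}

\section{Examples}\label{s:examples}
We begin with the lists that limit the exponent. The argument iterates the one that Ruzsa~\cite{Ruzsa} uses to prove $\alpha_h\ge1-2^{-h}$.

\begin{proof}[Proof of Theorem~\ref{t:limit}]
Let $r=\lfloor k/2\rfloor$ and $\Lambda_1=\{1,-1\}$. For $j\in[r]$, put $\lambda_j=(r-j)m+1$ and
\[\Lambda_{2j}=\{\lambda_j,\underbrace{1,\ldots,1}_{m-1}\},\qquad\Lambda_{2j+1}=\{\lambda_j,1\}.\]
Our list consists of the first $k$ of these multisets.

No multiset of positive numbers dominates $\Lambda_1$. The multiset $\Lambda_{2j+1}$ has too few elements to dominate $\Lambda_{2j}$. If $j'>j$, then $\Lambda_{2j'}$ and $\Lambda_{2j'+1}$ consist of positive integers with total less than $\lambda_j$. So neither has two non-empty submultisets whose sums have ratio $\lambda_j$, and neither dominates $\Lambda_{2j}$ or $\Lambda_{2j+1}$. Thus the list is feasible.

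Let $A$ be as in the statement, and write $D(\Lambda)=\log(|A-A|/|\Lambda\cdot A|)$. Ruzsa's triangle inequality $|X|\,|Y-Z|\le|X-Y|\,|X-Z|$, with $X=\Lambda\cdot A$ and $Y=Z=-\lambda\cdot A$, gives
\[D(\Lambda\uplus\{\lambda\})\le\tfrac12D(\Lambda)\qquad(\lambda\ne0).\]
Therefore $D(\Lambda_{2j})\le2^{-(m-2)}D(\Lambda_{2j+1})$ for $j\in[r]$, and $D(\Lambda_{2r+1})\le\frac14D(\emptyset)$. The assumed ordering gives $D(\Lambda_{2j+1})<D(\Lambda_{2j+2})$ for $j<r$. Combining these inequalities,
\[D(\Lambda_2)\le2^{-r(m-2)-2}D(\emptyset)=\frac{\log|A-A|}{R_0}.\]
This is the first assertion. If $D(\Lambda_2)\ge\log2$, it yields $|A|^2\ge|A-A|\ge2^{R_0}$.
\end{proof}

Next we return to Ruzsa's exponent.

\begin{corollary}
As $h\to\infty$, we have $\alpha_h\le1-h^{-(3+o(1))h}$. Moreover, there is a set $B\subseteq\Z$ of diameter at most $\exp(h^{(3+o(1))h})$ with $|hB|\le\frac12|B-B|$.
\end{corollary}

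\begin{proof}
Apply Lemma~\ref{l:mainstep} with $\Lambda_1=\{1,-1\}$ and with $\Phi$ consisting of $h$ ones, taking $s=2$, $m=h$ and $W=3$. We get $|B-B|\ge Q$ and $|hB|\le Q/2$, where $\log_2Q\le h^{(3+o(1))h}$. Hence $\alpha_h\le1-1/\log_2Q$.
\end{proof}

Corollaries 5.1 and 5.2 of~\cite{Pebody} put the sizes of the sets $sA+tB$, and of the sets $sA-tA$, in any order compatible with domination, for $0\le s,t<H$ (with $t\le s$ in the second case). Both lists have $O(H^2)$ terms, each with $O(H)$ coefficients $\pm1$. So Theorems~\ref{t:multiple} and~\ref{t:main} realise these orders with $R=H^{O(H^3)}$.

Finally, the exponential dependence on $k$ in Theorem~\ref{t:limit} is caused by dominations within the list. When there are none, we can prescribe the exponents themselves, and consecutive exponents can differ by as much as $k^{-2}(m\log W)^{-Cm}$.

\begin{corollary}
Let $k\ge2$, and let $\Lambda_1,\ldots,\Lambda_k$ be $(m,W)$-multisets, none of which dominates another. Let $\eta_1,\ldots,\eta_k\ge0$ have sum at most $(m\log W)^{-Cm}$. Then there are finite sets $A_X\subseteq\Z$ such that, as $X\to\infty$,
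\[|\Lambda_i\cdot A_X|=X^{1-\eta_i+o(1)}\qquad(i\in[k]).\]
\end{corollary}

\begin{proof}
For each $i$, apply Lemma~\ref{l:mainstep} to the $\Lambda_j$ with $j\ne i$ and to $\Phi=\Lambda_i$, obtaining $(B_i,Q_i)$. Let $B_i^{(N)}$ be the concatenation of $N$ copies of this digit set, with $B_i^{(0)}=\{0\}$. For $j\ne i$ we have $Q_i^N\le|\Lambda_j\cdot B_i^{(N)}|\le wQ_i^N$. By part 1 of Lemma~\ref{l:digits} and Fekete's lemma,
\[|\Lambda_i\cdot B_i^{(N)}|=Q_i^{N(1-\theta_i+o(1))}\]
for some $\theta_i\ge1/\log_2Q_i\ge1/M$. By~\eqref{e:M}, the numbers $\gamma_i=\eta_i/\theta_i$ have sum $\gamma\le1$.

Put $N_i=\lfloor\gamma_i\log X/\log Q_i\rfloor$, and let $I$ be a set of $\lceil X^{1-\gamma}\rceil$ consecutive integers. Then $|I|\le|\Lambda_i\cdot I|\le w|I|$. So the dilate sum of $I\times B_1^{(N_1)}\times\cdots\times B_k^{(N_k)}$ by $\Lambda_i$ has size $X^{1-\gamma_i\theta_i+o(1)}=X^{1-\eta_i+o(1)}$. Let $A_X$ be the image of this product under $(z_0,\ldots,z_k)\mapsto\sum_vz_vD^v$, where $D$ is so large that the map is injective on all $k$ dilate sums.
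\end{proof}

\end{document}
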